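\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Sob}{Sob}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\HH}{\mathbb{H}^d}
\newcommand{\A}{\mathcal{A}}

\title{\bfseries A short proof of effective equidistribution of intersection points in hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Torkaman and Zhang that the points where closed geodesics cross a large totally geodesic hypersurface in an arithmetic hyperbolic manifold are effectively equidistributed. We count the crossings of one small disk and slide the disk over the hypersurface. The cusps are handled by a packing argument.
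\end{abstract}

\tableofcontents

\section{Introduction}
Let $M=\Pi\backslash\HH$ be a complete hyperbolic manifold of finite volume and dimension $d\ge3$, possibly with cusps. Torkaman and Zhang \cite{TZ} determined, with a rate, how the crossings of closed geodesics with totally geodesic hypersurfaces are distributed in $M$. Our purpose is to give a simpler proof of their main theorem.

\paragraph{Closed geodesics and hypersurfaces.}
A \emph{geodesic hypersurface} is a properly immersed, totally geodesic hypersurface of finite volume. It has the form $S=\Pi_P\backslash P$, where $P\subset\HH$ is a hyperplane and $\Pi_P$ is its stabilizer in $\Pi$. We write $\vol$ and $\vol_S$ for the volume measures of $M$ and $S$, and $\mu^1=\mu/|\mu|$ for the normalization of a measure $\mu$ of total mass $|\mu|$.

Let $\gamma_T$ be the sum of all closed geodesics of length at most $T$. We take them primitive and oriented; other conventions give the same results (Remark~\ref{rmk:conv}). The measure $I(\gamma_T,S)$ has one unit mass for each transverse crossing of a branch of $\gamma_T$ with a sheet of $S$. The weighted Sobolev norms $\Sob_q$ are recalled in \S\ref{sec:inputs}.

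\begin{Thm}[{\cite[Theorem~1.1]{TZ}}]\label{thm:main}
Suppose that $M$ is arithmetic. There are $C,\epsilon_1,\epsilon_2,q>0$, depending only on $M$, such that for every $T$, every geodesic hypersurface $S$ and every $f\in C_c^\infty(M)$,
\[
\left|\int f\,dI^1(\gamma_T,S)-\int f\,d\vol^1\right|\le C\bigl(e^{-\epsilon_1T}+\vol(S)^{-\epsilon_2}\bigr)\Sob_q(f).
\]
\end{Thm}

In \cite{TZ} this is stated along a sequence $S=S_n$ of distinct hypersurfaces. We deduce it from an estimate that is uniform in $S$ and needs no arithmetic hypothesis.

\begin{Thm}\label{thm:uniform}
There are $C,\epsilon_1>0$, depending only on $M$, such that for every $T$, every geodesic hypersurface $S$ and every bounded Lipschitz function $f$ on $M$,
\[
\left|\int f\,dI^1(\gamma_T,S)-\int f\,d\vol_S^1\right|\le Ce^{-\epsilon_1T}\bigl(\sup|f|+\Lip(f)\bigr).
\]
\end{Thm}

For $f\in C_c^\infty(M)$ and with a Sobolev norm, this is \cite[Corollary~1.5]{TZ}. The proof shows that $I(\gamma_T,S)\neq0$ once $T$ exceeds a constant depending only on $M$. For smaller $T$, both theorems hold trivially whenever $I^1$ is defined.

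\paragraph{Idea of the proof.}
For a small disk $D$ in a hyperplane of $\HH$, let $N_T(D)$ count the lifts of $\gamma_T$ that cross $D$. If we spread each intersection point evenly over a small disk of $S$, we get a measure whose density is proportional to $N_T$. So it is enough to show that $N_T$ is almost constant, in the $L^1$ sense, as the disk moves over $S$. Away from the cusps this follows from the equidistribution of closed geodesics. The main observation is that
\[
N_T(D)=O\bigl(Te^{(d-1)T}\bigr)\quad\text{however deep $D$ lies in a cusp}
\]
(Lemma~\ref{lem:axes}). The extra factor $T$ costs nothing, because the bound is needed only on an exponentially small proportion of $S$.

\paragraph{Discussion of related work.}
To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in \cite{TZ}. We use the same two external equidistribution theorems, and no result of \cite{TZ}. Localizing to small disks also comes from that paper, which follows Jung and Sardari \cite{JS}: up to scaling, $N_T$ is its intersection kernel integrated in the geodesic variable.

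Three parts of that proof are no longer needed. In \cite[\S4]{TZ}, the pieces of $\gamma_T$ and $S$ in a cusp are sorted into excursions, caps and tubes, and the intersections of each type are counted. Lemmas~\ref{lem:axes} and~\ref{lem:tail} replace this, and each concerns only one of the two objects. In \cite[\S5]{TZ}, the kernel is smoothed by explicit cutoffs on several scales. We trap a single indicator function between two smooth ones. Finally, the normalizing constant needs a separate argument there, and none here.

Cutting a closed geodesic in the thick part and then counting by packing is an idea used by Torkaman \cite{Tor} and in \cite{TZ}. Lemma~\ref{lem:axes} is a variant of it in which no excursion is removed. Crofton's formula \cite{San} and the treatment of sets with Lipschitz boundary \cite[Chapter~VI, \S2]{Lang} are classical. For intersection points on surfaces see \cite{Lal,JS,Tor}, and the work of Katz described in \cite{TZ}. We do not treat the further theorems of \cite{TZ} on surfaces, on submanifolds of intermediate dimension, or on joint equidistribution.

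\paragraph{Conventions.}
All implied constants depend only on $M$, and we assume that $T$ is large. For orientable $M$, the setting in which \cite{TZ} works, the proof ends with \S\ref{sec:estimates}. An orientation-reversing geodesic doubles in length in the orientation cover, so we do not reduce the nonorientable case to that cover. Instead, \S\ref{sec:nonor} supplies the one estimate that it requires.

\section{Effective equidistribution of geodesics and hypersurfaces}\label{sec:inputs}

\paragraph{Height and Sobolev norms.}
Remove disjoint open horospherical neighborhoods of the cusps from $M$, leaving a compact set $K$. The preimage of $M\setminus K$ in $\HH$ is a disjoint union of open horoballs. The \emph{height} of $x\in M$ is
\[
h(x)=e^{\dist(x,K)},
\]
so $h\equiv1$ if $M$ is closed. We also regard $h$ as a function on $\HH$, on $S$ and on the unit tangent bundle $T_1M$. For a function on $M$ or $T_1M$, put
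\[
\Sob_q(f)^2=\sum_{j\le q}\int h^{2q}\,|\nabla^jf|^2 .
\]
Up to a change of $q$, these are the norms of \cite{EMV} used in \cite{TZ}.

\paragraph{Equidistribution results.}
Let $\phi_t$ be the geodesic flow and $m$ the Liouville measure. Let $\mu_T$ be the sum of the length measures on the closed orbits of $\phi_t$ of least period at most $T$.

\begin{Thm}[Margulis--Mohammadi--Oh {\cite[Theorem~5.1]{MMO}}]\label{thm:MMO}
Suppose that $M$ is orientable. There are $c_0,\epsilon,q>0$ such that for all $F\in C_c^\infty(T_1M)$,
\[
e^{-(d-1)T}\int F\,d\mu_T=c_0\int F\,dm+O\bigl(e^{-\epsilon T}\Sob_q(F)\bigr).
\]
\end{Thm}

\begin{Thm}[Einsiedler--Margulis--Venkatesh \cite{EMV}, and with Mohammadi \cite{EMMV}]\label{thm:EMV}
Suppose that $M$ is arithmetic. There are $\epsilon_2,q>0$ such that for every geodesic hypersurface $S$ and all $f\in C_c^\infty(M)$,
\[
\int f\,d\vol^1_S=\int f\,d\vol^1+O\bigl(\vol(S)^{-\epsilon_2}\Sob_q(f)\bigr).
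\]
\end{Thm}

Here is the dictionary for Theorem~\ref{thm:EMV}. The statement descends from finite covers of $M$. An arithmetic manifold containing a geodesic hypersurface comes from a quadratic form $Q$ over a totally real field \cite[\S2.1]{FLMS}, and its hypersurfaces come from rational subspaces $v^\perp$. For congruence groups over $\mathbb{Q}$, the theorem is \cite[Theorem~1.3]{EMV} for $\SO^+(d-1,1)$, whose Lie algebra is maximal in $\mathfrak{so}(d,1)$ and has trivial centralizer. Over any field it is \cite[Theorem~1.5]{EMMV} for $\Spin(v^\perp)\subset\Spin(Q)$: by strong approximation, the adelic orbit projects onto $S$ and has volume comparable to $\vol(S)$. The congruence hypothesis is removed in \cite[\S1.6.1]{EMV}.

This input cannot be avoided. By Theorem~\ref{thm:uniform}, it is the limit of Theorem~\ref{thm:main} as $T\to\infty$.

\section{Estimates in cuspidal neighborhoods}\label{sec:cusp}

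\paragraph{Packing.}
Fix $o\in\HH$. Small balls of a fixed radius about the points of $\Pi o$ are disjoint. Comparing volumes, we get for \emph{every} $x\in\HH$ and $t\ge0$
\begin{equation}\label{eq:packing}
\#\{g\in\Pi:\dist(x,go)\le t\}=O\bigl(e^{(d-1)t}\bigr).
\end{equation}
Choose $\Delta$ so that every point lying over $K$ is within $\Delta$ of $\Pi o$. Then every $y\in\HH$ is within $\log h(y)+\Delta$ of $\Pi o$. If $gy\in B(x,3)$, then $h(y)\le e^3h(x)$, and so $g$ sends the orbit point nearest to $y$ into $B(x,\log h(x)+\Delta+6)$. Hence, for all $x,y\in\HH$,
\begin{equation}\label{eq:overlap}
\#\{g\in\Pi:gy\in B(x,3)\}=O\bigl(h(x)^{d-1}\bigr).
\end{equation}

\paragraph{Bounding closed geodesics.}
Let $\A_T$ be the set of oriented lines in $\HH$ that cover the geodesics of $\gamma_T$.

\begin{Lemma}\label{lem:axes}
Uniformly in $x\in\HH$, the ball $B(x,1)$ meets $O(Te^{(d-1)T})$ lines of $\A_T$.
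\end{Lemma}

\begin{proof}
Suppose $L\in\A_T$ passes through $y\in B(x,1)$, and let $g\in\Pi$ translate $L$ forward by at most $T$. No line is contained in a horoball, so $L$ has a point $p$ lying over $K$. Moving $p$ by a power of $g$, we may assume that $y$ lies between $p$ and $gp$. Choose $g_1\in\Pi$ with $\dist(p,g_1o)\le\Delta$, and put $g_2=gg_1$. Then
\[
\dist(x,g_1o)+\dist(x,g_2o)\le\dist(y,p)+\dist(y,gp)+2\Delta+2\le T+2\Delta+2=:T'.
\]
The pair $(g_1,g_2)$ determines $g=g_2g_1^{-1}$, and hence its oriented axis $L$. By \eqref{eq:packing}, the number of such pairs with $j\le\dist(x,g_1o)<j+1$ is
\[
O\bigl(e^{(d-1)(j+1)}\cdot e^{(d-1)(T'-j)}\bigr)=O\bigl(e^{(d-1)T}\bigr).
\]
Now sum over the integers $0\le j\le T'$.
\end{proof}

\paragraph{Bounding hypersurfaces.}
The second estimate is the familiar fact that most of a hyperbolic ball or horoball lies near its boundary.

\begin{Lemma}\label{lem:tail}
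For every geodesic hypersurface $S$ and every $t\ge0$, we have $\vol_S^1\{h>e^t\}\le e^{-(d-2)t}$.
\end{Lemma}

\begin{proof}
Write $S=\Pi_P\backslash P$. The set $P\cap\{h>1\}$ is a disjoint union of balls and horoballs of $P\cong\mathbb{H}^{d-1}$. Move each point of $P\cap\{h>e^t\}$ a distance $t$ directly away from the center of its ball or horoball, ignoring the centers themselves. The point stays in the same ball or horoball, so this map is injective. It commutes with $\Pi_P$, and so gives an injection into $S$. Its Jacobian is $e^{(d-2)t}$ in a horoball. At distance $s$ from the center of a ball it is $(\sinh(s+t)/\sinh s)^{d-2}\ge e^{(d-2)t}$. Therefore $e^{(d-2)t}\vol_S\{h>e^t\}\le\vol(S)$.
\end{proof}

\section{Effective estimates}\label{sec:estimates}

\paragraph{Step 1: Count the crossings of one disk.}
By a \emph{disk} we mean an open ball of radius at most $1$ in a hyperplane of $\HH$. Let $N_T(D)$ be the number of lines of $\A_T$ that cross the disk $D$ transversely.

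\begin{Prop}\label{prop:disk}
There are $a,c>0$, depending only on $M$, such that for every disk $D$ whose center $x$ satisfies $h(x)\le e^{aT}$,
\[
e^{-(d-1)T}N_T(D)=c\vol(D)+O(e^{-aT}).
\]
\end{Prop}

\begin{proof}
It suffices to find $b,c,\epsilon>0$ such that, for all disks and all small $\eta>0$,
\begin{equation}\label{eq:eta}
e^{-(d-1)T}N_T(D)=c\vol(D)+O\bigl(\eta+(h(x)/\eta)^{b}e^{-\epsilon T}\bigr).
\end{equation}
Indeed, we can then take $a=\epsilon/(2b+1)$ and $\eta=e^{-aT}$. We prove \eqref{eq:eta} here for orientable $M$, and in \S\ref{sec:nonor} otherwise.

Lift $\mu_T$ and $m$ to $T_1\HH$, keeping their names, and consider the open set
\[
E=\{\phi_tv:\ v\text{ is based in $D$ and transverse to $D$},\ 0<t<1\}\subset T_1\HH .
\]
A line crosses a hyperplane transversely at most once. So it spends time $1$ in $E$ if it crosses $D$ transversely, and no time otherwise. Thus $\mu_T(E)=N_T(D)$. In the coordinates $(v,t)$, Liouville measure is $|\langle v,n\rangle|\,dv\,dt$, where $n$ is the unit normal to $D$. This gives Crofton's formula $m(E)=c_1\vol(D)$, where $c_1>0$ depends only on $d$.

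Every point of $\partial E$ has the form $\phi_tv$, with $v$ based in $\overline D$ and $0\le t\le1$, where one of the following holds:
\[
v\text{ is based in }\partial D,\qquad v\text{ is tangent to }D,\qquad t\in\{0,1\}.
\]
Each condition defines a compact family of dimension $2d-2$. Since $D$ has radius at most $1$, these families have Lipschitz parametrizations with constants independent of $D$. So $\partial E$ is covered by $O(\eta^{-(2d-2)})$ balls of radius $\eta$. As $\dim T_1\HH=2d-1$, the $\eta$-neighborhood of $\partial E$ has measure $O(\eta)$.

Mollifying at scale $\eta$, we obtain smooth functions $0\le\Phi^-\le\mathbf 1_E\le\Phi^+\le1$ that agree outside this neighborhood. They are supported over $B(x,3)$ and satisfy
\[
\|\Phi^\pm\|_{C^q}=O(\eta^{-q}),\qquad\int\Phi^\pm\,dm=c_1\vol(D)+O(\eta).
\]
The sums $F^\pm=\sum_{g\in\Pi}\Phi^\pm\circ g$ are compactly supported functions on $T_1M$. By \eqref{eq:overlap}, only $O(h(x)^{d-1})$ terms are nonzero at any point, and $h=O(h(x))$ on the support. Hence $\Sob_q(F^\pm)=O(h(x)^{q+d-1}\eta^{-q})$. Unfolding gives
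\[
\int F^-\,d\mu_T\le N_T(D)\le\int F^+\,d\mu_T,\qquad\int F^\pm\,dm=\int\Phi^\pm\,dm .
\]
Theorem~\ref{thm:MMO} now yields \eqref{eq:eta}, with $c=c_0c_1$ and $b=q+d-1$.
\end{proof}

\paragraph{Step 2: Slide the disk over the hypersurface.}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Write $S=\Pi_P\backslash P$ and put $r=e^{-aT/(2d)}$. For $x\in P$, let $D_x\subset P$ be the disk of radius $r$ about $x$. Its volume $\omega$ is independent of $x$ and comparable to $r^{d-1}$. The function
\[
\rho(x)=\frac{N_T(D_x)}{c\,\omega\,e^{(d-1)T}}
\]
is $\Pi_P$-invariant, so it descends to $S$. Where $h\le e^{aT}$, Proposition~\ref{prop:disk} gives $|\rho-1|=O(e^{-aT}/\omega)$. The rest of $S$ has $\vol^1_S$-measure at most $e^{-aT}$ by Lemma~\ref{lem:tail}, because $d\ge3$. There $|\rho-1|=O(T/\omega)$ by Lemma~\ref{lem:axes}. Therefore
\begin{equation}\label{eq:L1}
\int|\rho-1|\,d\vol^1_S=O\bigl(Te^{-aT}/\omega\bigr)=O\bigl(Tr^{d+1}\bigr)=O(r).
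\end{equation}
In particular $\rho\not\equiv0$, so $I(\gamma_T,S)\ne0$.

Place a unit mass at $L\cap P$ for each $L\in\A_T$ that crosses $P$ transversely. Modulo $\Pi_P$, this is the measure $I(\gamma_T,S)$. Now spread each unit mass uniformly over the disk of radius $r$ about it in $P$. The resulting measure has density $N_T(D_x)/\omega$ at $x$, so it descends to a constant multiple of $\rho\vol_S$. Spreading preserves total mass and moves no mass farther than $r$. Hence, writing $\bar\rho=\int\rho\,d\vol_S^1$,
\[
\left|\int f\,dI^1(\gamma_T,S)-\int f\,\frac{\rho}{\bar\rho}\,d\vol^1_S\right|\le r\Lip(f).
\]
Finally, by \eqref{eq:L1},
\[
\int\left|\frac\rho{\bar\rho}-1\right|d\vol^1_S\le|1-\bar\rho|+\int|\rho-1|\,d\vol^1_S=O(r).
\]
The theorem follows, with $\epsilon_1=a/(2d)$.
\end{proof}

\paragraph{Step 3: Deduce the main theorem.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increase $q$ so that $q\ge d$, and apply the Sobolev inequality to the lift of $f$ on each ball $B(x,1)\subset\HH$. By \eqref{eq:overlap}, this ball covers its image at most $O(h(x)^{d-1})$ times, and the weight $h^{2q}$ absorbs that factor. Thus $\sup|f|+\Lip(f)=O(\Sob_q(f))$. Now add the estimates of Theorems~\ref{thm:uniform} and~\ref{thm:EMV}.
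\end{proof}

\begin{Rmk}\label{rmk:conv}
Forgetting orientations divides $I(\gamma_T,S)$ by two. Admitting nonprimitive geodesics adds weight $O(T^2)$ to each line of $\A_{T/2}$ and to no other line. By Lemma~\ref{lem:axes}, this changes $N_T(D)$ by $O(T^3e^{(d-1)T/2})$, which the error terms absorb.
\end{Rmk}

\section{Nonorientable manifolds}\label{sec:nonor}
Orientability was used only to quote Theorem~\ref{thm:MMO} in the proof of \eqref{eq:eta}. For nonorientable $M$ we derive \eqref{eq:eta} from mixing. This is Margulis's counting method, on which \cite{MMO} is also based, in the form given in \cite{EM,GN}.

\paragraph{Three standard facts.}
Let $G$ be the full isometry group of $\HH$, with Haar measure normalized so that $X=\Pi\backslash G$ has mass $1$. Let $\mathcal G$ be the manifold of oriented lines, with its invariant measure $\nu$. Choose a left-invariant metric on $G$ and a metric on $\mathcal G$ for one base point, and transport them by an isometry to the center $x$ of $D$. No constant below then depends on $x$. For $A\subset\mathcal G$ and $J\subset[1,\infty)$, let $\Omega(A,J)$ be the set of loxodromic $g\in G$ with oriented axis in $A$ and translation length $\ell(g)\in J$.

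\begin{enumerate}
\item[(a)] Since $M$ is nonorientable, $X$ is connected, and exponential mixing applies \cite{Moore}, \cite[\S2.4]{KM}. There are $q$ and $0<\epsilon\le\frac12$ such that, for $g\in G$ and $\Psi\in C_c^\infty(X)$ of integral $1$,
\[
\int_X\Psi(y)\Psi(yg)\,dy=1+O\bigl(e^{-\epsilon\dist(x,gx)}\|\Psi\|_{C^q}^2\bigr).
\]

\item[(b)] By Weyl's integration formula, $\Omega(A,J)$ has Haar measure $\nu(A)\int_Jw(t)\,dt$, where for some $c_2>0$
\[
w(t)=c_2\int_{\mathrm O(d-1)}\bigl|\det(1-e^tk)\det(1-e^{-t}k)\bigr|\,dk=c_2e^{(d-1)t}\bigl(1+O(e^{-t})\bigr).
\]

\item[(c)] Let $U$ be the $\eta$-ball about $1\in G$, with $\eta$ small. If $\ell=\ell(g)\ge1$ and the axis of $g$ meets $B(x,2)$, then every element of $UgU$ is loxodromic, with axis and length within $O(\eta)$ of those of $g$. Indeed, after a bounded conjugation in $\mathrm O(d,1)$, we have $e^{-\ell}g=\operatorname{diag}(1,e^{-\ell}k,e^{-2\ell})$ with $k$ orthogonal. The eigenvalue $1$ is simple and uniformly isolated, so a perturbation of size $O(\eta)$ moves it and its eigenline by $O(\eta)$. The same applies to $g^{-1}$.
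\end{enumerate}

\paragraph{Proof of \eqref{eq:eta}.}
Let $A$ be the set of lines crossing $D$ transversely. The argument of Step~1, without the variable $t$, shows that $\nu(A)$ is a constant multiple of $\vol(D)$ and that the $\eta$-neighborhood of $\partial A$ has measure $O(\eta)$. Put
\[
\Omega=\Omega(A,[2,T]),\qquad\Omega^+=U\Omega U,\qquad\Omega^-=\{g:UgU\subset\Omega\}.
\]
By (c), an element of $\Omega^+\setminus\Omega^-$ has its axis within $O(\eta)$ of $\partial A$, or its length within $O(\eta)$ of $2$ or $T$. So by (b), both sets $\Omega^\pm$ have measure $e^{(d-1)T}\bigl(c\vol(D)+O(\eta+e^{-T})\bigr)$ for a constant $c>0$.

Take a smooth $\psi\ge0$ supported in $U$, with integral $1$ and $\|\psi\|_{C^q}=O(\eta^{-q-\dim G})$, and set $\Psi(y)=\sum_{g\in\Pi}\psi(gy)$. By \eqref{eq:overlap}, $\|\Psi\|_{C^q}^2=O((h(x)/\eta)^b)$ for some $b$ depending only on $d$ and $q$. Unfolding gives
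\[
\int_{\Omega^\pm}\int_X\Psi(y)\Psi(yg)\,dy\,dg=\sum_{g\in\Pi}\iint\psi(u)\psi(u')\,\mathbf 1_{\Omega^\pm}(u^{-1}gu')\,du\,du' .
\]
The right side is at least $\#(\Pi\cap\Omega)$ for $\Omega^+$, and at most $\#(\Pi\cap\Omega)$ for $\Omega^-$. By (a), (b) and $\dist(x,gx)\ge\ell(g)$, the left side equals the measure of $\Omega^\pm$ up to $O((h(x)/\eta)^be^{(d-1-\epsilon)T})$. Thus \eqref{eq:eta} holds with $\#(\Pi\cap\Omega)$ in place of $N_T(D)$.

Finally, a line of $A\cap(\A_T\setminus\A_{T/2})$ is the axis of exactly one element of $\Pi\cap\Omega$. By Lemma~\ref{lem:axes} there are $O(Te^{(d-1)T/2})$ lines in $A\cap\A_{T/2}$, and each is the axis of $O(T)$ such elements. So the two counts differ by $O(T^2e^{(d-1)T/2})$, and \eqref{eq:eta} follows.\qed

\end{document}
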